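\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}}

\newcommand{\W}{\mathbf{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\title{Ties and the number of vertices in the Roller Coaster Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $i_k(G)$ count the independent $k$-sets of a graph $G$. Cutler and Pebody proved that the terms $i_{\ceil{q/2}}(G),\ldots,i_q(G)$ can be put in any strict order by a well-covered graph $G$ with independence number $q$. Their graphs have doubly exponential size in $q$.

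We show that $e^{O(q\log q)}$ vertices suffice, even when ties are prescribed as well, and that $e^{\Omega(q)}$ vertices are necessary for most orders. The construction works in each of Staples' classes $\W_\ell$, on the largest possible range of indices. This proves the Roller Coaster Conjecture of Levit and Mandrescu for $1$-well-covered graphs, while the lower bound disproves their conjecture for well-covered graphs of prescribed order. We also characterize the independence sequences of well-covered graphs up to a scalar factor.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For a graph $G$, write $n(G)$ for its number of vertices, $\alpha(G)$ for its independence number, and $i_k(G)$ for its number of independent sets of size $k$. The numbers $i_0(G),\ldots,i_{\alpha(G)}(G)$ form the \emph{independence sequence} of $G$. We put $[q]=\{1,\ldots,q\}$, and logarithms are natural unless a base is shown.

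Alavi, Malde, Schwenk, and Erd\H{o}s \cite{AMSE} showed that the terms after $i_0(G)$ can occur in any order. There is less freedom if $G$ is \emph{well-covered}, meaning that all of its maximal independent sets have equal size. When $\alpha(G)=q$, set
\[
\rho_k(G)=i_k(G)\Big/\binom qk .
\]

\begin{thm}[Michael, Traves \cite{MT}]\label{T:mt}
If $G$ is well-covered and $\alpha(G)=q$, then $\rho_0(G)\le\rho_1(G)\le\cdots\le\rho_q(G)$.
\end{thm}

So the sequence cannot fall before the index $\ceil{q/2}$. Michael and Traves disproved the conjecture of Brown, Dilcher, and Nowakowski \cite{BDN} that it is always unimodal, and conjectured that from this index on it can be ordered at will. After partial results in \cite{MT} and by Matchett \cite{M}, this was settled as follows.

\begin{thm}[Cutler, Pebody \cite{CP}; Roller Coaster Theorem]\label{T:cp}
Every strict ordering of the terms $i_{\ceil{q/2}},\ldots,i_q$ is realized by some well-covered graph with independence number $q$.
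\end{thm}

The proof in \cite{CP} rests on an approximate converse to Theorem~\ref{T:mt}, so it does not produce ties. It also uses very large graphs, which are built from graphs of the following kind.

\begin{definition}[\cite{CP}]
Let $0\le k<q$ and $m\ge1$. A graph has \emph{property $P(k,q;m)$} if its maximal cliques all have $q$ vertices, each $(k+1)$-clique lies in exactly one of them, and each $k$-clique lies in at least $m$ of them.
\end{definition}

The examples in \cite{CP} have $qm^{\binom{q-1}k}$ vertices, which is doubly exponential in $q$ for $k$ near $q/2$. Cutler and Pebody asked how small such a graph can be. Levit and Mandrescu proposed that linearly many vertices already allow a roller coaster. They proved that the independence sequence of a well-covered graph on $n$ vertices, none of them isolated, is non-increasing from the index $\ceil{(n-1)/3}$ on, and made the following conjecture.

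\begin{conj}[Levit, Mandrescu \cite{LM}]\label{C:order}
Let $q\ge2$ and $n\ge4$ satisfy $2q\le n\le 3q-2$. Every strict ordering of $i_{\ceil{q/2}},\ldots,i_{\ceil{(n-1)/3}}$ is realized by a well-covered graph with independence number $q$ and $n$ vertices.
\end{conj}

A second conjecture of theirs concerns \emph{$1$-well-covered} graphs, the well-covered graphs that stay well-covered when any one vertex is deleted.

\begin{conj}[Levit, Mandrescu \cite{LM}]\label{C:one}
Every strict ordering of $i_{\ceil{2q/3}},\ldots,i_q$ is realized by a $1$-well-covered graph with independence number $q$.
\end{conj}

Both classes of graphs belong to a hierarchy introduced by Staples \cite{S}.

\begin{definition}
A graph with at least $\ell$ vertices is in $\W_\ell$ if any $\ell$ pairwise disjoint independent sets extend to $\ell$ pairwise disjoint maximum independent sets.
\end{definition}

Thus $\W_1$ consists of the well-covered graphs. A graph with no isolated vertex is in $\W_2$ exactly when it is $1$-well-covered \cite{S}. Hoang, Levit, Mandrescu, and Pham \cite[Lemma~3.2]{HLMP} show that a connected graph in $\W_\ell$ with independence number $q$ satisfies $\ell(q-k)i_k\le(k+1)i_{k+1}$ for $1\le k<q$. Its sequence therefore cannot fall before the index $\ceil{\ell q/(\ell+1)}$.

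In Section~\ref{S:construction} we construct much smaller graphs with property $P(k,q;m)$. In Section~\ref{S:converse} we combine them to realize prescribed sequences with no error. One consequence is an exact form of the approximate converse in \cite{CP}.

\begin{thm}\label{T:converse}
Let $a_1,\ldots,a_q$ be positive rationals. There is a well-covered graph $G$ with $\alpha(G)=q$ and $(i_1(G),\ldots,i_q(G))$ proportional to $(a_1,\ldots,a_q)$ if and only if, for some $g\in[q]$,
\[
\frac{a_1}{\binom q1}<\cdots<\frac{a_g}{\binom qg}=\cdots=\frac{a_q}{\binom qq}.
\]
\end{thm}

Sections~\ref{S:upper} and~\ref{S:lower} prove our two main theorems. The first strengthens Theorem~\ref{T:cp}.

\begin{thm}\label{T:upper}
There is an absolute constant $C$ with the following property. Let $\ell\ge1$, $q\ge2$, and $h=\ceil{\ell q/(\ell+1)}$, and let $\varphi:\{h,\ldots,q\}\to\{0,\ldots,q\}$ be any function. Then there are a positive integer $T$ and a connected graph $G\in\W_\ell$ with $\alpha(G)=q$ and $n(G)\le\ell q^{Cq}$ such that
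\[
i_k(G)=T\bigl(4q^2+\varphi(k)\bigr)\qquad\text{for }h\le k\le q.
\]
In particular, $i_h(G),\ldots,i_q(G)$ can be put in any order, with any prescribed ties.
\end{thm}

By the inequality from \cite{HLMP}, the value of $h$ is best possible. The case $\ell=2$ proves Conjecture~\ref{C:one}. The second theorem shows that a single zigzag near the middle of the sequence forces exponential size.

\begin{thm}\label{T:lower}
There is an absolute constant $c>0$ with the following property. Let $G$ be well-covered with $\alpha(G)=q$, and let $k=\ceil{q/2}+s$, where $s\ge0$ and $k+3\le q$. If
\begin{equation}\label{E:zigzag}
i_k(G)\ge i_{k+1}(G)\le i_{k+2}(G)\ge i_{k+3}(G),
\end{equation}
then $n(G)\ge\exp\bigl(cq/(s+2)^{24}\bigr)$.
\end{thm}

Let $R(q)$ be the least integer such that every ordering in Theorem~\ref{T:cp} is realized on at most $R(q)$ vertices.

\begin{cor}\label{C:main}
We have $e^{\Omega(q)}\le R(q)\le e^{O(q\log q)}$. Moreover, for every $\eta>0$ there is $c_\eta>0$ such that, for large $q$, all but a proportion $\eta$ of the orderings in Theorem~\ref{T:cp} require at least $e^{c_\eta q}$ vertices. Conjecture~\ref{C:order} is false for all large $q$ and every $n$ with $2q\le n\le3q-2$.
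\end{cor}

Thus $\log R(q)=q^{1+o(1)}$. We have not been able to remove the factor $\log q$ between the two exponents.

\section{Graph Construction}\label{S:construction}

Our graphs come from the key distribution scheme of Blom \cite{Bl}, in the polynomial form of Blundo et al.\ \cite{BD}. In that scheme, user $i$ holds the restriction $P(t_i,\cdot)$ of a symmetric polynomial $P(x,y)$. The interpolation argument in Lemma~\ref{L:extend} is familiar in that setting.

Fix a prime $p\ge q$ and distinct elements $t_1,\ldots,t_q$ of $\F_p$. For an integer $j$, put $j_+=\max(j,0)$ and $\tau(j)=j_+(j_++1)/2$.

\begin{definition}
Let $\mathbf r=(r_1,\ldots,r_m)$ be a nonempty sequence of elements of $[q]$. The vertices of $H_{\mathbf r}$ are the tuples $(i;f_1,\ldots,f_m)$, where $i\in[q]$ and $f_a\in\F_p[x]$ has degree less than $r_a$. We call $i$ the \emph{position} of the vertex. Vertices $(i;f_1,\ldots,f_m)$ and $(j;g_1,\ldots,g_m)$ are adjacent when
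\[
i\ne j\quad\text{and}\quad f_a(t_j)=g_a(t_i)\text{ for all }a\in[m].
\]
\end{definition}

\begin{lem}\label{L:extend}
An $s$-clique of $H_{\mathbf r}$ has exactly $\prod_a p^{(r_a-s)_+}$ common neighbors in each position that it does not use. Hence the complement $G_{\mathbf r}$ of $H_{\mathbf r}$ is well-covered with independence number $q$, and
\begin{equation}\label{E:count}
n(G_{\mathbf r})=qp^{r_1+\cdots+r_m},\qquad \rho_s(G_{\mathbf r})=\prod_{a=1}^m p^{\tau(r_a)-\tau(r_a-s)}.
\end{equation}
\end{lem}

\begin{proof}
The conditions for different $a$ do not interact, so for the first claim we may take $\mathbf r=(r)$. Let the clique be $\{(i;f_i):i\in S\}$, and let $j\notin S$. We must count the polynomials $f$ of degree less than $r$ with $f(t_i)=f_i(t_j)$ for all $i\in S$. If $s\le r$, there are $p^{r-s}$ of them.

If $s>r$, there is at most one, and we show that it exists. Choose $A\subseteq S$ with $|A|=r$, let $(L_a)_{a\in A}$ be the Lagrange basis for the points $(t_a)_{a\in A}$, and put
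\[
P(x,y)=\sum_{a,b\in A}f_a(t_b)L_a(x)L_b(y).
\]
Since $f_a(t_b)=f_b(t_a)$, the polynomial $P$ is symmetric. Also $P(t_a,y)=f_a(y)$ for $a\in A$. For $i\in S$ and $a\in A$ we get $P(t_i,t_a)=P(t_a,t_i)=f_a(t_i)=f_i(t_a)$, and so $P(t_i,y)=f_i(y)$. Now $f(y)=P(t_j,y)$ has the required values.

It follows that every maximal clique uses all $q$ positions. Filling a given set of $s$ positions one at a time gives the formula for $\rho_s$, because $\sum_{t=0}^{s-1}(r-t)_+=\tau(r)-\tau(r-s)$.
\end{proof}

This gives the following bounds for the question of Cutler and Pebody.

\begin{thm}\label{T:P}
The least number $n$ of vertices in a graph with property $P(k,q;m)$ satisfies
\[
q+(m-1)(q-k)\binom qk\le n\le q\bigl(2\max(q,m)\bigr)^{k+1}.
\]
\end{thm}

\begin{proof}
Take a prime $p$ between $\max(q,m)$ and $2\max(q,m)$, and consider $H_{(k+1)}$. In each unused position, a $(k+1)$-clique has one common neighbor, and a $k$-clique has $p$ pairwise non-adjacent common neighbors. This proves the upper bound.

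For the lower bound, fix a maximal clique $F$ and a $k$-set $S\subseteq F$. At least $m-1$ other maximal cliques contain $S$, and any two maximal cliques containing $S$ meet only in $S$. This gives $(m-1)(q-k)$ vertices outside $F$ that are adjacent to all of $S$. None of them has a further neighbor $u\in F$, since $S\cup\{u\}$ would then lie in two maximal cliques. So different sets $S$ give different vertices.
\end{proof}

\section{Exact converse to Theorem~\ref{T:mt}}\label{S:converse}

As in \cite{CP}, we add sequences by taking joins. The \emph{join} of several graphs is their disjoint union together with all edges between different members. If the members are well-covered with independence number $q$, then so is the join, and $\rho_s$ is additive for $s\ge1$.

The multiplicities that we need can be as large as $p^{\Theta(q^2)}$, which is far too many copies. The next lemma lets one small graph stand for many.

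\begin{lem}\label{L:amplify}
Let $h,r\in[q]$ and let $e\ge0$ be an integer. There is a well-covered graph $G_{r,e}$ with independence number $q$ and at most $qp^{3q+2e/h}$ vertices such that
\[
\rho_s(G_{r,e})=p^{\,e+\tau(r)-\tau(r-s)}\qquad\text{for }h\le s\le q.
\]
\end{lem}

\begin{proof}
Write $e=a\tau(h)+\tau(r')+e'$ with integers $a\ge0$ and $0\le e'\le r'<h$. Let $\mathbf r$ consist of $r$, then $a$ entries equal to $h$, then $r'$ (if $r'>0$), then $e'$ entries equal to $1$. The entries sum to at most $q+2e/h+2h$. If $s\ge h$, each entry $z$ after the first contributes the factor $p^{\tau(z)}$ to \eqref{E:count}. So we may take $G_{r,e}=G_{\mathbf r}$.
\end{proof}

\begin{lem}\label{L:realize}
Let $h\in[q]$ and let $y_h,\ldots,y_q$ be positive integers. Put $d_h=y_h$, and $d_s=y_s-y_{s-1}$ for $s>h$. Suppose that $p\ge q$ is a prime with
\[
0\le d_{s+1}\le\frac p3\,d_s\qquad\text{for }h\le s<q.
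\]
Then there are a positive integer $T$ and a connected well-covered graph $G$ with $\alpha(G)=q$ such that $\rho_s(G)=Ty_s$ for $h\le s\le q$ and
\[
n(G)\le\bigl(p^{q^2}y_q\bigr)^{O(1/h)},
\]
where the implied constant is absolute.
\end{lem}

\begin{proof}
Put $u_j=p^{-\tau(j)}$, so that $u_j=1$ for $j\le0$. We first solve
\begin{equation}\label{E:system}
\sum_{r=h}^q w_ru_{r-s}=y_s\qquad(h\le s\le q).
\end{equation}
Subtracting consecutive equations gives the equivalent triangular system
\begin{align*}
w_h+\sum_{j=1}^{q-h}w_{h+j}u_j&=d_h,\\
\Bigl(1-\frac1p\Bigr)w_s+\sum_{j=1}^{q-s}w_{s+j}(u_j-u_{j+1})&=d_s\qquad(h<s\le q).
\end{align*}
We claim that $0\le w_s\le2d_s$. Suppose this holds for all larger indices. Then the sum over $j$ in the equation for $w_s$ lies between $0$ and $\sum_{j\ge1}2d_s(p/3)^jp^{-j}=d_s$, and the claim follows for $s$.

Next let $D=(p-1)p^{3q}$. For $1\le j\le q$ we have $\tau(j+1)\le3qj$, so $p^{3qj}(u_j-u_{j+1})$ and $p^{3qj}u_j$ are integers. A second downward induction now shows that $D^{q-s+1}w_s$ is an integer. Set $T_0=D^qp^{\tau(q)}\le p^{5q^2}$. Then each
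\[
N_r=T_0w_rp^{-\tau(r)}
\]
is an integer between $0$ and $2T_0y_q$.

Expand $N_r=\sum_e c_{r,e}p^e$ in base $p$. Only exponents $e\le E:=5q^2+1+\log_py_q$ occur. Let $G$ be the join of $2c_{r,e}$ copies of $G_{r,e}$, taken over all $r$ and $e$. The factor $2$ ensures that $G$ is connected. By Lemma~\ref{L:amplify} and \eqref{E:system}, for $s\ge h$,
\[
\rho_s(G)=2\sum_{r=h}^qN_rp^{\tau(r)}u_{r-s}=2T_0y_s.
\]
Finally, $n(G)\le2pq(E+1)\cdot qp^{3q+2E/h}=p^{O(E/h)}$, since $q\le E/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}]
Suppose that the displayed condition holds. Scale the numbers $a_s/\binom qs$ to integers $y_s$. The differences $d_s$ are positive for $s\le g$ and zero for $s>g$, so Lemma~\ref{L:realize} applies with $h=1$ and any sufficiently large prime.

Conversely, let $G$ be well-covered with $\alpha(G)=q$. An independent $k$-set can be enlarged by one vertex in at least $q-k$ ways, which gives $\rho_k(G)\le\rho_{k+1}(G)$. If equality holds, then every independent $k$-set can be enlarged in exactly $q-k$ ways, and so lies in just one maximal independent set. The same is then true of all larger independent sets, whence $\rho_j(G)=i_q(G)$ for every $j\ge k$.
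\end{proof}

\section{Proof of the upper bound}\label{S:upper}

Let $G[K_\ell]$ be obtained from $G$ by replacing each vertex with an $\ell$-clique and each edge with all edges between the two corresponding cliques.

\begin{lem}\label{L:blowup}
If $G$ is well-covered, then $G[K_\ell]\in\W_\ell$ and $i_k(G[K_\ell])=\ell^ki_k(G)$ for all $k$.
\end{lem}

\begin{proof}
An independent set of $G[K_\ell]$ is an independent set of $G$ together with a choice of one copy of each of its vertices. This gives the count.

Let $A_1,\ldots,A_\ell$ be pairwise disjoint independent sets of $G[K_\ell]$. Extend the projection of each $A_j$ to a maximum independent set $F_j$ of $G$. A vertex $v$ of $G$ lies in at most $\ell$ of the $F_j$, and the sets $A_j$ that already contain a copy of $v$ contain different copies. We can therefore give distinct unused copies of $v$ to the remaining indices $j$ with $v\in F_j$. Doing so for every $v$ yields the required disjoint maximum independent sets.
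\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
For $h\le k\le q$, put
\[
a_k=4q^2+\varphi(k),\qquad y_k=a_k\,\ell^{q-k}\,k!\,(q-k)!.
\]
If $h\le k<q$, then $1\le\ell(q-k)\le k$ and $1-\frac1{4q}\le a_{k+1}/a_k\le2$. Since
\[
\frac{y_{k+1}}{y_k}=\frac{a_{k+1}}{a_k}\cdot\frac{k+1}{\ell(q-k)},
\]
we obtain
\[
1+\frac1{2q}\le\Bigl(1-\frac1{4q}\Bigr)\Bigl(1+\frac1q\Bigr)\le\frac{y_{k+1}}{y_k}\le2q.
\]
In the notation of Lemma~\ref{L:realize}, it follows that $y_k/(3q)\le d_k\le y_k$ for all $k$, and hence that $0<d_{k+1}\le6q^2d_k$. So that lemma applies with a prime $p$ between $18q^2$ and $36q^2$.

As $h\ge q/2$ and $y_q\le5q^2\,q!$, we obtain a connected well-covered graph $G_0$ with independence number $q$, with $q^{O(q)}$ vertices, and with $\rho_k(G_0)=T'y_k$ for $h\le k\le q$ and some positive integer $T'$. By Lemma~\ref{L:blowup}, the connected graph $G=G_0[K_\ell]$ lies in $\W_\ell$, and
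\[
i_k(G)=\ell^k\binom qkT'y_k=T'\ell^q\,q!\,a_k\qquad(h\le k\le q).\qedhere
\]
\end{proof}

\section{Proof of the lower bound}\label{S:lower}

Write $\Delta f(k)=f(k+1)-f(k)$. Theorem~\ref{T:mt} says that the first differences of $\rho_k(G)$ are non-negative. We will show that, unless $G$ is exponentially large, its second and fourth differences are almost non-negative too. This is incompatible with \eqref{E:zigzag}.

Throughout this section $n\ge q\ge2$ and
\[
\delta=\Bigl(\frac{\log n}q\Bigr)^{1/6}.
\]
In the lemmas we assume that $\delta$ is less than a sufficiently small absolute constant. Since $\delta\ge\frac12q^{-1/6}$, both $q$ and $\delta q$ are then large. All implied constants are absolute.

\begin{definition}
A \emph{system} is a set $X$ of size $N\le q$ together with a list of at most $n$ subsets of $X$, called \emph{clauses}. Let $U$ be the family of subsets of $X$ that meet every clause, and let $U_k$ consist of its members of size $k$. The \emph{profile} of the system is $\pi(k)=|U_k|/\binom Nk$, and we write $\beta=\Delta\pi$.
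\end{definition}

\begin{lem}\label{L:greedy}
If $G$ is well-covered with $\alpha(G)=q$ and $n(G)=n$, then the function $k\mapsto\rho_k(G)$ is a sum of profiles of systems with $N=q$.
\end{lem}

\begin{proof}
Order the vertices. Extend each independent set $S$ to a maximal one by scanning the vertices in order and adding each vertex whenever possible.

Fix a maximal independent set $F$. For each $v\notin F$ that has no earlier neighbor in $F$, take the set of neighbors of $v$ in $F$ as a clause. By induction along the scan, a set $S\subseteq F$ is extended to $F$ exactly when it meets all these clauses. So the families $U$ of the resulting systems, one for each $F$, partition the independent sets of $G$.
\end{proof}

We next express $\beta$ in terms of smaller systems. Sorting by the first clause that is missed is a device borrowed from the proof of the switching lemma \cite{Ha}. Since $U$ is closed under taking supersets,
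\[
(N-k)\binom Nk\beta(k)=(k+1)|U_{k+1}|-(N-k)|U_k|
\]
is the number of pairs $(S,x)$ with $|S|=k$, $S\notin U$, and $S\cup\{x\}\in U$. For such a pair, let $C$ be the first clause disjoint from $S$. Then $x\in C$. Given $C$ and $x\in C$, the possible sets $S$ are precisely the $k$-subsets of $X\setminus C$ that meet every clause preceding $C$ and every clause not containing $x$. These conditions define a system on $X\setminus C$, whose family and profile we call $U^{C,x}$ and $\pi_{C,x}$. Therefore
\begin{equation}\label{E:decomp}
\beta(k)=\sum_C\sum_{x\in C}\frac{|U^{C,x}_k|}{(N-k)\binom Nk}.
\end{equation}
In particular, profiles are non-decreasing.

Call a clause \emph{narrow} if it has at most $\delta q$ elements, and \emph{wide} otherwise. Write $\beta=\beta'+\beta''$, where $\beta'$ collects the narrow terms of \eqref{E:decomp} and $\beta''$ the wide ones. Both parts are non-negative. The next lemma is in the spirit of Boppana's bound \cite{Bo} on the average sensitivity of small formulas, but it must also hold when $U$ is very sparse.

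\begin{lem}\label{L:wide}
If $N\ge0.9q$ and $0.4q\le k\le0.6q$, then
\[
\beta''(k)\le n^2e^{-0.4\delta q}\qquad\text{and}\qquad\beta''(k)\le10\delta^2\pi(k+2).
\]
\end{lem}

\begin{proof}
There are at most $n^2$ terms in \eqref{E:decomp}, and each wide term is at most
\[
\binom{N-|C|}k\Big/\binom Nk\le(1-k/N)^{|C|}\le e^{-0.4\delta q}.
\]
This proves the first bound.

For the second, let $\cT$ consist of the members of $U_{k+1}$ that meet some wide clause in exactly one point. We may assume that $\cT\neq\emptyset$, as otherwise $\beta''(k)=0$. A pair $(S,x)$ counted by a wide term has $S\cup\{x\}\in\cT$, and each member of $\cT$ arises from at most $k+1$ pairs. Hence
\begin{equation}\label{E:T}
\beta''(k)\le|\cT|\Big/\binom N{k+1}.
\end{equation}

Let $Y$ be a uniformly random member of $\cA=U_{k+1}\cup U_{k+2}$. If $Y\in\cT$, let $Z=C\setminus Y$, where $C$ is the first wide clause that meets $Y$ exactly once. Otherwise let $Z=\emptyset$. Then $Z$ takes at most $nq+1\le n^3$ values, so the mutual information of $Y$ and $Z$ is at most $3\log n$.

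Identify $X$ with $[N]$, fix $y\in[N]$, and condition on $Y\cap[y-1]$. Let $a_y$ and $c_y$ be the conditional probabilities that $y\in Z$ and that $y\in Y$. If $y\in Z$, then $y\notin Y$ and $Y\cup\{y\}\in\cA$. Adding $y$ is injective and preserves $Y\cap[y-1]$, so $c_y\ge a_y$.

Under this conditioning, the mutual information between $Z$ and the indicator of $y\in Y$ is the expected relative entropy of the law of the indicator given $Z$ with respect to its law not given $Z$. For each value of $Z$ containing $y$, that relative entropy is $-\log(1-c_y)\ge c_y$. So this mutual information is at least $a_yc_y\ge a_y^2$. The chain rule and the Cauchy--Schwarz inequality now give
\[
3\delta^6q=3\log n\ge\sum_{y=1}^N\E\,a_y^2\ge\frac1N\Bigl(\sum_{y=1}^N\E\,a_y\Bigr)^2\ge\frac{(\E|Z|)^2}q .
\]
On the other hand, $\E|Z|\ge\frac12\delta q\,|\cT|/|\cA|$. Thus $|\cT|\le4\delta^2|\cA|$. Finally,
\[
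|\cA|\le\pi(k+2)\binom N{k+1}\frac{N+1}{k+2}\le\frac52\,\pi(k+2)\binom N{k+1},
\]
and \eqref{E:T} completes the proof.
\end{proof}

In the expansion of $\Delta^m\beta''(k)$, the term $\beta''(k+m)$ has a positive sign. Hence
\begin{equation}\label{E:widediff}
\Delta^m\beta''(k)\ge-2^m\max_{0\le j<m}\beta''(k+j).
\end{equation}

\begin{lem}\label{L:narrow}
Let $1\le m\le3$ and $0.45q\le k\le0.55q$.
\begin{enumerate}
\item[(a)] If $N\ge q-(4-m)\delta q$, then $\Delta^m\pi(k)\ge-O(\delta)\,\pi(k+m)$.
\item[(b)] If $N\ge q-(3-m)\delta q$, then $\Delta^m\beta'(k)\ge-O(\delta)\,\beta'(k+m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds for $m=1$, since $\beta\ge0$. We show that (a) for $m$ implies (b) for $m$, and that (b) for $m$ implies (a) for $m+1$.

The term of \eqref{E:decomp} belonging to a narrow clause $C$ and a point $x\in C$ equals $g(k)\pi_{C,x}(k)$, where
\[
g(t)=\frac{\binom{N-|C|}t}{(N-t)\binom Nt},\qquad\frac{g(t+1)}{g(t)}=1-\frac{|C|-1}{N-t-1}=1-O(\delta)\quad(t\le0.6q).
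\]
Since $\pi_{C,x}$ is non-decreasing, it follows that
\[
\Delta^m(g\pi_{C,x})(k)\ge g(k+m)\bigl(\Delta^m\pi_{C,x}(k)-O(\delta)\,\pi_{C,x}(k+m)\bigr).
\]
Under the hypothesis of (b), the set $X\setminus C$ is large enough for (a) to apply to $\pi_{C,x}$. The right side is then at least $-O(\delta)\,g(k+m)\pi_{C,x}(k+m)$. Summing over $C$ and $x$ gives (b).

Now use $\Delta^{m+1}\pi=\Delta^m\beta'+\Delta^m\beta''$. By (b), \eqref{E:widediff}, and Lemma~\ref{L:wide},
\[
\Delta^{m+1}\pi(k)\ge-O(\delta)\,\beta'(k+m)-O(\delta^2)\,\pi(k+m+1).
\]
As $\beta'(k+m)\le\pi(k+m+1)$, this is (a) for $m+1$.
\end{proof}

We need an error term that is small compared with $\beta$, and not just with $\pi$. For this we use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem~13.31]{L}: if a family of $a$-sets has $\binom xa$ members, with $x\ge a$ real, then at least $\binom x{a-1}$ sets of size $a-1$ are contained in its members.

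\begin{lem}\label{L:smooth}
Let $G$ be well-covered with $\alpha(G)=q$ and $n(G)=n$. Put $b_k=\rho_{k+1}(G)-\rho_k(G)$. For $1\le m\le3$ and $0.45q\le k\le0.55q$,
\[
\Delta^mb_k\ge-O(\delta)\,b_{k+m}-q^{-2}\rho_{k+m+1}(G).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{L:greedy}, it suffices to prove the same inequality for $\beta$ and $\pi$ in a system with $N=q$. Put $t=k+m$ and $M=\max_{0\le j<m}\beta''(k+j)$. In view of Lemma~\ref{L:narrow}(b) and \eqref{E:widediff}, we need only show that
\[
M\le O(\delta)\,\beta(t)+\tfrac18q^{-2}\pi(t+1).
\]
Let $\gamma=\delta/20$. If $\pi(t)\le(1-\gamma)\pi(t+1)$, then $\pi(t+1)\le\beta(t)/\gamma$, and the second bound of Lemma~\ref{L:wide} gives $M=O(\delta)\,\beta(t)$.

Suppose instead that $\pi(t)>(1-\gamma)\pi(t+1)$. Then $U_t$ is nonempty, and we may write $|U_t|=\binom x{q-t}$ with $q-t\le x\le q$. Lov\'asz's theorem, applied to the complements of the members of $U_t$, gives $|U_{t+1}|\ge\binom x{q-t-1}$. Hence
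\[
1-\gamma<\frac{\pi(t)}{\pi(t+1)}\le1-\frac{q-x}{t+1}.
\]
Consequently
\[
\pi(t+1)\ge\pi(t)=\prod_{i=t+1}^q\Bigl(1-\frac{q-x}i\Bigr)\ge(1-\gamma)^q\ge e^{-0.1\delta q}.
\]
The first bound of Lemma~\ref{L:wide} now yields
\[
M\le e^{2\delta^6q-0.3\delta q}\,\pi(t+1)\le e^{-\delta q/4}\,\pi(t+1).
\]
This suffices, because $\delta q\ge\frac12q^{5/6}$ and $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $n=n(G)$ and $j=s+2$. We show that $\delta j^4>\epsilon$ for some absolute constant $\epsilon>0$. The theorem then follows with $c=\epsilon^6$.

Suppose that $\delta j^4\le\epsilon$, where $\epsilon$ is small. Then $\delta$ is small, $q$ is large, and $j\le q^{1/24}$. So all indices from $k-j$ to $k+3$ lie between $0.45q$ and $0.55q$. Write $\rho_t=\rho_t(G)/\rho_{k+3}(G)$ and $b_t=\rho_{t+1}-\rho_t\ge0$. Lemma~\ref{L:smooth} is unaffected by this scaling, and $\rho_t\le1$ for $t\le k+3$. Put
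\[
\lambda_t=2t+1-q,\qquad\theta_t=\frac{\binom qt}{\binom q{t+1}}-1=\frac{\lambda_t}{q-t}.
\]
Then \eqref{E:zigzag} says that
\[
b_k\le\theta_k\rho_k,\qquad b_{k+1}\ge\theta_{k+1}\rho_{k+1},\qquad b_{k+2}\le\theta_{k+2}\rho_{k+2}.
\]
For these three indices $t$, we have $0<\lambda_t=O(j)$ and $\frac q2\theta_t=\lambda_t+O(j^2/q)$. In particular, $b_{k+2}=O(j/q)$.

Lemma~\ref{L:smooth} with $m=1$ gives $b_t\le(1+O(\delta))b_{t+1}+q^{-2}$ for $k-j\le t\le k+1$. Since $\delta j\le1$, it follows that
\[
b_t=O(j/q)\qquad(k-j\le t\le k+2).
\]
Thus $\rho_{k+1}=1-O(j/q)$, and so
\begin{equation}\label{E:three}
\frac q2b_k\le\lambda_k+O\Bigl(\frac{j^2}q\Bigr),\quad
\frac q2b_{k+1}\ge\lambda_{k+1}-O\Bigl(\frac{j^2}q\Bigr),\quad
\frac q2b_{k+2}\le\lambda_{k+2}+O\Bigl(\frac{j^2}q\Bigr).
\end{equation}
Lemma~\ref{L:smooth} with $m=3$, together with $\delta\ge1/q$, gives
\begin{equation}\label{E:third}
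\Delta^3b_{k-u}\ge-O(\delta j/q)\qquad(1\le u\le j).
\end{equation}

Every sequence satisfies the extrapolation identity
\[
b_{k-j}=\binom{j+2}2b_k-j(j+2)\,b_{k+1}+\binom{j+1}2b_{k+2}-\sum_{u=1}^j\binom{j-u+2}2\Delta^3b_{k-u}.
\]
The linear sequence $\lambda_t$ satisfies it with the last sum equal to zero. Substituting \eqref{E:three} and \eqref{E:third}, we find that
\[
0\le\frac q2b_{k-j}\le\lambda_{k-j}+O(j^4/q)+O(\delta j^4)\le\lambda_{k-j}+O(\epsilon).
\]
But $k-j=\ceil{q/2}-2$, so $\lambda_{k-j}\le-2$. For small enough $\epsilon$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
The bounds on $R(q)$ are Theorem~\ref{T:upper} with $\ell=1$ and Theorem~\ref{T:lower} with $s=0$.

Five of the $24$ orders of four terms satisfy \eqref{E:zigzag}, and disjoint blocks of four terms are ordered independently in a uniformly random ordering. So all but a proportion $(19/24)^t$ of the orderings satisfy \eqref{E:zigzag} for some $s\in\{0,4,\ldots,4t-4\}$. Choose $t$ with $(19/24)^t\le\eta$ and apply Theorem~\ref{T:lower}.

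Finally, for large $q$ the range in Conjecture~\ref{C:order} contains $\ceil{q/2},\ldots,\ceil{q/2}+3$. An ordering that satisfies \eqref{E:zigzag} with $s=0$ needs $e^{\Omega(q)}>3q$ vertices.
\end{proof}

\section{Conclusion}\label{S:conclusion}

The main problem that we leave open is the logarithmic gap in Corollary~\ref{C:main}.

\begin{question}
Is $\log R(q)$ of order $q$, of order $q\log q$, or in between?
\end{question}

The factor $\log q$ in our construction is already forced by the need for $q$ distinct field elements. The lower bound, on the other hand, sees the graph only through systems on $q$ points. These have at most $2^q$ distinct clauses, so a superexponential bound would need a further idea.

The same gap appears in Theorem~\ref{T:P} when $k=\ceil{q/2}$ and $m=2$, and this may be the easier place to close it. Gowers and Janzer \cite{GJ} give a geometric construction of graphs with many $q$-cliques in which each $(k+1)$-clique lies in at most one $q$-clique. Their problem does not require that every clique extend to a $q$-clique, and we do not know whether their method can be made to meet that condition.

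\end{document}
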